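# Quintic Threefolds without Kulikov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a base change, every projective degeneration of K3 surfaces has a semistable model with trivial canonical bundle. We show that the corresponding statement for Calabi–Yau threefolds fails for open families of degenerations of the quintic. We find singular quintics, giving degenerations of each of the types II, III and IV, none of whose smoothings has a projective Kulikov model. For a family of type II we also exclude every Kulikov model with Kähler components, projective or not. The same argument applies to three explicit five-dimensional short tops. The obstruction comes from the birational rigidity of Fano threefolds.

## 1. Introduction

### 1.1. Kulikov models

Let $\mathbb D$ be a disk with coordinate $t$, which we shrink whenever convenient. A *degeneration* is a flat projective morphism $\mathcal X\to\mathbb D$ with connected fibers $X_t$, smooth over $\mathbb D\setminus\{0\}$.

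**Definition 1.1.** A *Kulikov model* of $\mathcal X$ is a complex manifold $\mathcal Z$, proper over $\mathbb D$ and bimeromorphic to $\mathcal X$ over $\mathbb D$, such that $K_{\mathcal Z}\sim0$ and the central fiber $Z_0$ is a reduced simple normal crossings divisor.

We allow the bimeromorphic map to change the general fiber. We call the model *projective* if it is projective over $\mathbb D$. The components of $Z_0$ are always Moishezon, so a component is Kähler exactly when it is projective.

We use the language of pairs from [KM]. For a prime divisor $F$ over a variety $V$, we write $A_V(F)$ for its log discrepancy. An *lc place* of a log canonical (lc) pair is a divisor whose log discrepancy for the pair is zero.

### 1.2. Degenerations of Calabi–Yau threefolds

Kulikov, Persson and Pinkham proved that a degeneration of K3 surfaces acquires a Kulikov model after a base change [Ku, PP]. The model need not be projective, but its components are. A proof using the minimal model program is given in [GJ].

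In higher dimensions the minimal model program supplies a substitute with divisorial log terminal (dlt) singularities [F1, KLSV]. We say that a degeneration of Calabi–Yau threefolds has type I, II, III or IV when the dual complex of this model has dimension 0, 1, 2 or 3. Type IV is the case of maximally unipotent monodromy [NX]. Kollár and Xu proved that its dual complex is a sphere when the fibers are simply connected [KX]. Chiarellotto and Lazda studied its components when a semistable model is given [CL].

Davis, Doran, Gewiss, Novoseltsev, Skjorshammer, Syryczuk and Whitcher constructed semistable degenerations from lattice polytopes called short tops [D+]. For K3 surfaces their construction always succeeds. For threefolds they had to assume that the total space is smooth, and they pointed to the lack of a classification like Kulikov's. A first question for such a classification is whether Kulikov models exist.

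Some degenerations with finite monodromy are known to have no smooth filling [W, CvS]. These are special arcs, with smooth families arbitrarily close by. They leave open the possibility that a *general* degeneration with infinite monodromy has a Kulikov model.

We show that this is false. For instance, let $\ell,c,q$ be general forms of degrees $1,3,5$ in $x_0,\dots,x_4$. The family of quintics
$$x_0^2x_1^2\,\ell+t\,x_0x_1\,c+t^2q=0\tag{1}$$
has a projective model with trivial canonical class which is semistable except at one point, of type $\frac12(1,1,1,1)$. Yet no base change of (1) has a Kulikov model with Kähler components (Theorem 5.1). For projective models we obtain obstructions in all three types with infinite monodromy, and they depend only on the singular quintic being smoothed (Theorem 3.2 and Corollary 3.4).

Our main input is the birational rigidity of certain singular Fano threefolds, due to Corti, Pukhlikov and Reid and to Cheltsov and Park [CPR, CP]. Kaloghiros earlier used rigidity to find Calabi–Yau pairs without toric models [Kal]. Here rigidity forces a particular divisor to appear on every smooth projective model of a component, and the degeneration has no room for that divisor.

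## 2. Four families of Fano threefolds

Fix a triple $(a_2,a_3,a_4)$ from the table below, and put $n=2+a_2+a_3+a_4$. Let $\mathbb P=\mathbb P(1,1,a_2,a_3,a_4)$, with coordinates $x_0,\dots,x_4$. A quasi-smooth hypersurface of degree $n$ in $\mathbb P$ is a smooth, simply connected Calabi–Yau threefold with Picard group $\mathbb Z\cdot\mathcal O(1)$.

We also consider quasi-smooth hypersurfaces $Y$ of degree $n$ in the variables $x_1,y,x_2,x_3,x_4$, where $y$ has weight 2. These are Fano threefolds with $-K_Y=\mathcal O(1)$, and their singular points have type $\frac12(1,1,1)$.

| $n$ | $(a_2,a_3,a_4)$ | Ambient space of $Y$ | Number in [CPR] | Singular points |
|---|---|---|---|---|
| 5 | $(1,1,1)$ | $\mathbb P(1,1,1,1,2)$ | 2 | 1 |
| 6 | $(1,1,2)$ | $\mathbb P(1,1,1,2,2)$ | 4 | 3 |
| 8 | $(1,1,4)$ | $\mathbb P(1,1,1,2,4)$ | 6 | 2 |
| 10 | $(1,2,5)$ | $\mathbb P(1,1,2,2,5)$ | 11 | 5 |

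The following result is proved in [CPR] for general $Y$, and in [CP] for every quasi-smooth $Y$.

**Theorem 2.1** ([CPR, CP]). *Every Mori fiber space birational to $Y$ is isomorphic to $Y$. If $n=10$, then $\operatorname{Bir}Y=\operatorname{Aut}Y$. Otherwise $\operatorname{Bir}Y$ is generated by $\operatorname{Aut}Y$ and by involutions attached to the singular points, and these involutions fix all ratios of coordinates of weight one.*

The involutions are the covering involutions of the projections from the singular points. Let $\widehat Y\to Y$ be the blowup of all the singular points. It is smooth, and each exceptional divisor $F\cong\mathbb P^2$ has $A_Y(F)=3/2$.

**Lemma 2.2.** *Every $\tau\in\operatorname{Bir}Y$ induces an isomorphism in codimension one of $\widehat Y$. It maps each quasi-smooth member of $|-K_Y|$ birationally onto a quasi-smooth member.*

*Proof.* Both statements are clear for automorphisms, so let $n\ne10$ and let $\tau$ be one of the involutions. The coordinates of weight one vanish simultaneously only at the singular points of $Y$, and at each such point three of them are orbifold coordinates. They therefore define a morphism $\widehat Y\to\mathbb P^k$, and $-K_{\widehat Y}$ is the pullback of $\mathcal O(1)$.

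Thus $\widehat Y$ is a minimal model over $\mathbb P^k$. Since $\tau$ is a map over $\mathbb P^k$, it is an isomorphism in codimension one [KM, Theorem 3.52]. It fixes each member of $|-K_{\widehat Y}|$, and the strict transform of a quasi-smooth member of $|-K_Y|$ is such a member. ∎

**Proposition 2.3.** *Let $V\dashrightarrow Y$ be a birational map with $V$ smooth and projective. Then every exceptional divisor $F$ of $\widehat Y\to Y$ is a divisor on $V$.*

*Proof.* A minimal model program for $V$ ends with a Mori fiber space $Y'$. By Theorem 2.1 we may identify $Y'$ with $Y$, and the two maps from $V$ to $Y$ then differ by some $\tau\in\operatorname{Bir}Y$. By Lemma 2.2, $\tau(F)$ is a divisor on $\widehat Y$. Log discrepancies do not decrease along the program, so
$$A_V(F)\le A_Y(\tau(F))\le\tfrac32 .$$
An exceptional divisor over a smooth variety has log discrepancy at least 2. ∎

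We will also need a version of this inequality on an anticanonical surface. Let $T$ be a normal $\mathbb Q$-Cartier prime divisor on a normal threefold $V$. Let $\phi$ be a rational function with a simple zero along $T$, and let $E$ be a prime divisor over $T$. Set
$$o_E(V,T,\phi)=\operatorname{ord}_E\big((\operatorname{div}\phi-T)|_T\big).$$
This is an integer if $T$ is Cartier. Multiplying $\phi$ by a function $u$ which is a unit at the generic point of $T$ adds $\operatorname{ord}_E(u|_T)$. So the difference between the values on two birational models does not depend on $\phi$.

**Proposition 2.4.** *Let $S\in|-K_Y|$ be quasi-smooth, and let $E$ be the exceptional curve over one of its nodes. Let $V\dashrightarrow Y$ be birational, with $V$ smooth and projective. Suppose that $S$ corresponds to a smooth divisor $T\in|-K_V|$. Then*
$$o_E(V,T,\phi)\ge o_E(Y,S,\phi).$$

*Proof.* Take $Y'$ and $\tau$ as in the previous proof. Put $S'=\tau(S)$, $E'=\tau(E)$ and $\phi'=\phi\circ\tau^{-1}$. By Lemma 2.2, $S'$ is a quasi-smooth member of $|-K_{Y'}|$. We may take $K_V=-T$ and $K_{Y'}=-S'$. On a common resolution, with maps $\alpha$ to $V$ and $\beta$ to $Y'$, the divisor
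$$\beta^*S'-\alpha^*T=\alpha^*K_V-\beta^*K_{Y'}$$
is effective and $\beta$-exceptional. Restricting it to the strict transform of $T$ gives
$$o_E(V,T,\phi)\ge o_{E'}(Y',S',\phi').$$
If $n=10$, then $\tau$ is an automorphism and we are done.

Otherwise choose $\phi=\ell_1/\ell$, where $\ell_1$ defines $S$ and $\ell$ is a general form of weight one. Then $\phi'=\ell_1'/\ell'$ has the same shape. The pullback of $\{\ell'=0\}$ to $\widehat Y$ is a general member of a free linear system plus half of the exceptional divisor. Birational smooth K3 surfaces are isomorphic, so $E'$ is a curve on the minimal resolution of $S'$, which is its strict transform in $\widehat Y$. Hence $o_{E'}(Y',S',\phi')$ is $-\frac12$ if $E'$ lies over a node, and is $0$ otherwise. The same calculation gives $o_E(Y,S,\phi)=-\frac12$. ∎

## 3. Projective Kulikov models

We first record which divisors a Kulikov model contains.

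**Lemma 3.1.** *Let $\mathcal X$ be a normal degeneration with $(\mathcal X,X_0)$ lc, and suppose that a form $\omega$ generates $K_{\mathcal X}$. Let $\psi:\mathcal Z\dashrightarrow\mathcal X$ be a Kulikov model. Then:*

1. *$\omega$ generates $K_{\mathcal Z}$, and the pairs $(\mathcal X,X_0)$ and $(\mathcal Z,Z_0)$ have the same lc places;*
2. *$\psi$ is an isomorphism in codimension one over $t\ne0$;*
3. *the components of $Z_0$ are exactly the lc places along which $t$ has order one.*

*Proof.* A divisor $G$ over $\mathcal X$ has log discrepancy $1+\operatorname{ord}_G\omega-\operatorname{ord}_Gt\ge0$ for the pair. Since $\mathcal X$ is smooth away from $X_0$, it is canonical. Therefore $\mathcal X$ and $\mathcal Z$ have the same holomorphic forms of top degree, which gives (1).

The prime divisors on the manifold $\mathcal Z$ are exactly the divisors over it with $\operatorname{ord}_G\omega=0$. The same is true of $\mathcal X\setminus X_0$, which gives (2). If $\operatorname{ord}_Gt\ge1$, then $\operatorname{ord}_G\omega=0$ holds exactly when $G$ is an lc place and $\operatorname{ord}_Gt=1$. ∎

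Let $f(x_1,y,x_2,x_3,x_4)$ have degree $n$. Put $Y=\{f=0\}$ and $S=Y\cap\{x_1=0\}$. We call $f$ *admissible* if:

- $Y$ is quasi-smooth, and $y\ne0$ at its singular points;
- $S$ is quasi-smooth at those points, and $(Y,S)$ is lc;
- $f(0,0,x_2,x_3,x_4)$ is squarefree.

An admissible polynomial defines a hypersurface of degree $n$,
$$X_f=\{f(x_1,x_0x_1,x_2,x_3,x_4)=0\}\subset\mathbb P .$$
By the first condition, $X_f$ misses the singular points of $\mathbb P$. Its open subset $x_1\ne0$ is isomorphic to the smooth variety $Y\setminus S$. By the third condition, $X_f$ is irreducible and normal.

The Poincaré residue on this common open subset is a form $\Omega$ which generates $K_{X_f}$ and has divisor $-S$ on $Y$. Thus $X_f$ is crepant birational to $(Y,S)$, and in particular it is lc. It is singular at $P=[1:0:0:0:0]$.

**Theorem 3.2.** *Let $f$ be admissible, and let $\mathcal X\subset\mathbb P\times\mathbb D$ be any degeneration with central fiber $X_f$. Then no base change of $\mathcal X$ has a projective Kulikov model.*

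*Proof.* A base change of $\mathcal X$ satisfies the same hypothesis, so it suffices to treat $\mathcal X$. We have $K_{\mathcal X}\sim0$ by adjunction, and $(\mathcal X,X_f)$ is lc by inversion of adjunction [Kaw, F2]. Suppose that $\psi:\mathcal Z\dashrightarrow\mathcal X$ is a projective Kulikov model.

By Lemma 3.1, $Z_0$ has a component $V$ birational to $X_f$. Put
$$R=Z_0-V,\qquad D=R|_V,\qquad \mathcal Z^\circ=\mathcal Z\setminus R .$$
The map $\mathcal Z^\circ\dashrightarrow\mathcal X$ is an isomorphism in codimension one. We claim that it is an open embedding.

Let $L$ be a relatively very ample divisor on $\mathcal Z$. On a general fiber, $\psi_*L$ has class $\mathcal O(m)$ for some $m>0$. All fibers of $\mathcal X$ are reduced and irreducible, so vertical divisors are principal. Hence $\psi_*L$ has class $\mathcal O(m)$ on $\mathcal X$, and every global section of $L$ is given by a polynomial of degree $m$ in $x_0,\dots,x_4$ with coefficients holomorphic in $t$.

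The strict transform of $\mathcal O(1)$ is a line bundle $H$ on the manifold $\mathcal Z^\circ$. The $x_i$ are sections of powers of $H$, and $L|_{\mathcal Z^\circ}\cong H^m$. Since polynomials in the $x_i$ generate $L$, the $x_i$ have no common zero on $\mathcal Z^\circ$. So $\psi$ is holomorphic there. It is injective because the embedding given by $L$ factors through it. As $\mathcal X$ is normal, the claim follows.

In particular, the smooth variety $V\setminus D$ is isomorphic to an open subset of $X_f$. This subset cannot contain $P$.

Let $F$ be an exceptional divisor of $\widehat Y\to Y$. Set $a_1=1$. For $1\le i\le4$, the function
$$x_i/x_0^{a_i}=x_i\,x_1^{a_i}/y^{a_i}$$
vanishes along $F$. So the center of $F$ on $X_f$ is $P$, and its center on $V$ lies in $D$. By Proposition 2.3, $F$ is a divisor on $V$. It is therefore a component of $D$.

Up to a constant, $\Omega$ is the residue of $\omega/t$, so its divisor on $V$ is $-D$. This gives $\operatorname{ord}_F\Omega=-1$. But on $Y$ we compute
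$$\operatorname{ord}_F\Omega=A_Y(F)-1-\operatorname{ord}_FS=\tfrac32-1-\tfrac12=0,$$
a contradiction. ∎

The type of $\mathcal X$ can be read from $S$. In a minimal dlt model of a base change, the component birational to $X_f$, with its boundary, is a dlt pair crepant birational to $(Y,S)$. All minimal strata of the model have the same dimension (see [KX]). So the type is II if $S$ has only Du Val singularities, III if it has a simple elliptic point, and IV if it has a cusp.

**Example 3.3.** Take $n=5$. For general $f$, the surface $S$ is a K3 surface with one node. The polynomials $f(x_1,x_0x_1,x_2,x_3,x_4)$ are exactly the quintics with multiplicity at least 5 at $P$ for the weights $(2,1,1,1)$. So $X_f$ is the general quintic with such a point.

For the other types, choose a cubic form $\gamma(y,x_2,x_3)$ which contains $y^2x_2$ but not $y^3$. Define $S$ in the chart $x_4=1$ by
$$f_S=\gamma+y\,c_3+c_4+c_5 ,$$
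where $c_k$ is a general form of degree $k$ in $x_2,x_3$. By Bertini's theorem, $S$ is quasi-smooth away from $x_2=x_3=0$. On that line it is quasi-smooth wherever $y\ne0$. The remaining point is an isolated triple point with tangent cone $\gamma$. It is simple elliptic if $\gamma$ is smooth, and is a cusp if $\gamma$ is nodal.

Put $f=f_S+x_1g$, with $f_S$ homogenized and $g$ general of degree 4. Then $Y$ is quasi-smooth, because $g$ does not vanish at the triple point. The pair $(Y,S)$ is lc by inversion of adjunction, and $f(0,0,x_2,x_3,x_4)$ is squarefree. So $f$ is admissible.

**Corollary 3.4.** *For each of the types II, III and IV there is a normal lc quintic threefold whose smoothings in $\mathbb P^4$ all have that type. None of these smoothings has a projective Kulikov model after any base change.*

**Remark 3.5.** These degenerations also have no projective toroidal model with $K_{\mathcal Z}+(Z_0)_{\mathrm{red}}\sim0$. The subdivisions of [KKMS] would turn such a model into a projective Kulikov model after a base change.

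## 4. Degenerations with two components

The theorem of Kulikov, Persson and Pinkham allows nonprojective total spaces. To exclude these as well, we place a rigid Fano threefold at each end of a degeneration of type II.

Call a polynomial $f_0(x_0,x_1,y,x_2,x_3,x_4)$ of degree $n$ *transverse* if it satisfies two conditions:

- it defines a quasi-smooth hypersurface after any subset of $\{x_0,x_1,y\}$ is set to zero;
- $y\ne0$ at the singular points of $\{f_0=0\}$.

These conditions are Zariski open. For even $n$, the Fermat polynomial is transverse. For $n=5$, a general $f_0=y^2\ell+yc+q$ is transverse, by Bertini's theorem and inspection of the point where all the $x_i$ vanish.

Let $f_t$ depend holomorphically on $t$, with $f_0$ transverse, and let $d\ge1$. Define
$$\mathcal X=\{\,x_0x_1=t^dy,\ \ f_t=0\,\}\subset\mathbb P(1,1,2,a_2,a_3,a_4)\times\mathbb D.\tag{2}$$
For $t\ne0$ we can eliminate $y$, so $X_t$ is a hypersurface of degree $n$ in $\mathbb P$. The family (1) is the case $n=5$, $d=1$, with $f_t$ constant.

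The central fiber is $Y_0\cup Y_1$, where $Y_i=\{x_i=f_0=0\}$ is one of the Fano threefolds of Section 2. The intersection $S=Y_0\cap Y_1$ is a quasi-smooth anticanonical divisor in each.

**Proposition 4.1.** *The family (2) is a normal degeneration with $K_{\mathcal X}\sim0$. The pair $(\mathcal X,X_0)$ is lc, and its lc centers are $Y_0$, $Y_1$ and $S$.*

*If $d=1$, then $\mathcal X$ has a small projective modification which is semistable away from the nodes of $S$, where it has points of type $\frac12(1,1,1,1)$. The monodromy on $H^3$ is then unipotent, with logarithm $N$ satisfying $N\ne0$ and $N^2=0$.*

*Proof.* Adjunction gives $K_{\mathcal X}\sim0$. By transversality, at each point of $X_0$ those of $x_0,x_1,y$ which vanish belong, together with $t$, to a system of orbifold coordinates on $\{f_t=0\}$. So $\mathcal X$ is locally toric, with boundary $X_0+\{y=0\}$, and $X_t$ is smooth for small $t\ne0$.

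Since this larger pair is lc, no lc center of $(\mathcal X,X_0)$ lies in $\{y=0\}$. Where $y\ne0$ the local equation is $x_0x_1=t^d$, which gives the list of lc centers. In particular, near a node of $S$ we have
$$\mathcal X=\{x_0x_1=t^d\}\subset\big(\mathbb C^4_{x_0,x_1,u,v}/\pm1\big)\times\mathbb D.\tag{3}$$

Let $d=1$. The other singularities of $\mathcal X$ form a curve of ordinary double points $x_0x_1=ty$. Blowing up the divisorial ideal of $2Y_0$ resolves them and changes nothing near the nodes of $S$.

If we also blow up the quotient points, we obtain a semistable model, since $t=x_0x_1$ has order one along each exceptional $\mathbb P^3$. Its components are rationally connected, its triple curves are rational, and it has no quadruple points. By the weight spectral sequence, the limit Hodge structure on $H^3$ has no weights 0 or 1, and no class of type $(3,0)$. So $N^2=0$ and $N\neq0$. ∎

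**Example 4.2** (Short tops). Recall from [D+] that a *top* is a lattice polytope with one reflexive facet through the origin, all of whose other facets are at lattice distance one from the origin. It is *short* if its remaining vertices have height one above the reflexive facet.

Let $n$ be 6, 8 or 10. Let $e_0,e_1,e_3,e_4$ be a basis of $\mathbb Z^4$, and put $e_2=-e_0-e_1-a_3e_3-a_4e_4$. Set
$$\Diamond_n=\operatorname{conv}\{(e_0,0),\dots,(e_4,0),\ (e_0,1),\ (e_1,1)\}.$$
Identify the polar of the base with the Newton simplex of the monomials $x^m$ of degree $n$. The polar of $\Diamond_n$ is the region $h\ge-\min(m_0,m_1)$ over this simplex. Its vertices lie over the pure powers and over $(x_0x_1)^{n/2}$. They are lattice points, so $\Diamond_n$ is a short top.

Its anticanonical hypersurfaces are given on the torus by
$$\sum_m c_m(t)\,t^{-\min(m_0,m_1)}x^m=0 .$$
Substituting $y=x_0x_1/t$ gives (2) with $d=1$, where $f_t$ is an arbitrary combination of the monomials not divisible by $x_0x_1$. These include the Fermat monomials, so $f_0$ is transverse for general coefficients.

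## 5. Kulikov models with Kähler components

**Theorem 5.1.** *No degeneration (2) has a Kulikov model with Kähler components. The same holds after any base change.*

The class of families (2) is closed under base change, so we need only prove the first statement. Suppose that $\psi:\mathcal Z\dashrightarrow\mathcal X$ is a Kulikov model.

Choose a meromorphic function $x$ on $\mathcal X$ which equals $x_1$ times a unit at the generic point of $S$. There the pair $(\mathcal X,X_0)$ is toric, with coordinates $x$ and $t^d/x$. Its lc places are therefore the toric divisors $G_r$, indexed by
$$r=\operatorname{ord}x/\operatorname{ord}t\in[0,d]\cap\mathbb Q .$$
The order of $t$ along $G_r$ is the denominator of $r$. We have $G_0=Y_0$ and $G_d=Y_1$. Every other $G_r$ has center $S$, and its function field is purely transcendental over $\mathbb C(S)$.

By Lemma 3.1, $Z_0=V_0+\dots+V_d$, where $V_j$ represents $G_j$. Let $\widetilde S$ be the minimal resolution of $S$.

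**Lemma 5.2.** *The components of $Z_0$ form a chain, with irreducible double surfaces $S_j=V_{j-1}\cap V_j$ for $1\le j\le d$. The map $\psi$ is holomorphic at a general point of $S_j$, and it induces an isomorphism $S_j\cong\widetilde S$.*

*Proof.* Let $T$ be a component of $V_i\cap V_j$, with $i<j$. Blowing up $T$ gives an lc place $G$ with $\operatorname{ord}_Gt=2$. Its center on $\mathcal X$ is therefore $S$.

Let $\alpha$ and $\beta$ be the projections from the normalized graph of $\psi$ to $\mathcal Z$ and $\mathcal X$. Suppose that $\psi$ is undefined along $T$. Then the fiber of $\alpha$ over a general point of $T$ is a connected curve. So the center of $G$ on the graph lies in an $\alpha$-exceptional divisor $B$ dominating $T$.

Since $\mathcal Z$ is smooth, the general fibers of $B\to T$ consist of rational curves, and $\beta$ contracts none of them. The image $\beta(B)\subset X_0$ is irreducible and contains $S$. It is not $Y_0$ or $Y_1$, because these are divisors on $\mathcal Z$. So $\beta(B)=S$, and $S$ is uniruled. This is absurd, so $\psi$ is defined at a general point of $T$.

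We obtain inclusions $\mathbb C(S)\subset\mathbb C(T)\subset\mathbb C(G)$. The first field is algebraically closed in the last, so $T\dashrightarrow S$ is birational.

Near a general point of $T$, let $\eta$ and $\xi$ define $V_i$ and $V_j$, with $t=\xi\eta$. Both $x$ and $t^d/x$ are holomorphic there, so $x$ is a unit times $\xi^j\eta^i$. Hence every $G_r$ with $i<r<j$ has center $T$ on $\mathcal Z$. This forces $j=i+1$, and shows that $T$ is unique.

As $Z_0$ is connected, it is a chain. By adjunction each $S_j$ has trivial canonical bundle, so its birational map to $\widetilde S$ is an isomorphism. ∎

Fix a node of $S$, with exceptional curve $E\subset\widetilde S$. By the lemma we may regard $E$ as a curve on every $S_j$. The function $\phi_j=(x/t^j)|_{V_j}$ has a simple zero along $S_{j+1}$ and a simple pole along $S_j$. Define integers
$$k_j=o_E(V_{j-1},S_j,\phi_{j-1}),\qquad 1\le j\le d .$$
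Near any point of $S_j$, write $t=\xi\eta$ as above. The functions $x/(t^{j-1}\xi)$ and $t^j/(x\eta)$ are reciprocal, and are units at a general point of $S_j$. Therefore
$$o_E(V_j,S_j,\phi_j^{-1})=-k_j.\tag{4}$$

**Lemma 5.3.** *We have $k_j\le k_{j+1}$ for $1\le j<d$.*

*Proof.* Write $V=V_j$ and $\phi=\phi_j$, and let $\rho:V\dashrightarrow\widetilde S$ be induced by $\psi$. By the toric description of $G_j$, the map $(\rho,\phi):V\dashrightarrow\widetilde S\times\mathbb P^1$ is birational. The residue of $\omega/t$ along $V$ is
$$\Omega_V=\frac{d\phi}{\phi}\wedge\rho^*\sigma ,$$
where $\sigma$ is a nonzero holomorphic two-form on $\widetilde S$. The divisor of $\Omega_V$ is $-S_j-S_{j+1}$.

Consider the meromorphic vector field $\theta=\phi\,\partial/\partial\phi$ on $V$. Its contraction with $\Omega_V$ is $\rho^*\sigma$, which is holomorphic. So $\theta$ is holomorphic and vanishes along $S_j$ and $S_{j+1}$. It generates an action of $\mathbb C^*$ which fixes these two surfaces pointwise, preserves $\rho$, and scales $\phi$.

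Choose a point of $E$. Linearize the action near the corresponding points of $S_{j+1}$ and $S_j$. We obtain disjoint charts
$$U\times\{|\xi|<\epsilon\},\qquad U\times\{|\eta|<\epsilon\},$$
with $U\subset\widetilde S$ open, in which $\rho$ is the first projection. In these charts $\phi=c\,\xi$ and $\phi^{-1}=c'\eta$ respectively, with $c$ and $c'$ meromorphic on $U$. By the definition of $k_{j+1}$ and by (4),
$$\operatorname{ord}_Ec=k_{j+1},\qquad \operatorname{ord}_Ec'=-k_j .$$

Away from the zeros and poles of $c$ and $c'$, the images of the two charts under $(\rho,\phi)$ are
$$\{|\phi|<\epsilon|c|\}\qquad\text{and}\qquad\{|\phi|>1/(\epsilon|c'|)\}.$$
A birational map is generically injective, so these open sets are disjoint. Thus $|cc'|\le\epsilon^{-2}$, and $\operatorname{ord}_E(cc')\ge0$. ∎

*Proof of Theorem 5.1.* Put $k=o_E(Y_0,S,x)$. In the chart (3), the restriction of $x/x_1$ to $\{x_0=x_1=t=0\}$ is an odd meromorphic function of $(u,v)$. Its order along $E$ is $k$, so
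$$k\in\tfrac12+\mathbb Z .$$
Since $(t^d/x)/x_0$ is the reciprocal of $x/x_1$, we also have $o_E(Y_1,S,t^d/x)=-k$.

Now suppose that $V_0$ and $V_d$ are Kähler, hence projective. By adjunction, $S_1\in|-K_{V_0}|$ and $S_d\in|-K_{V_d}|$. Proposition 2.4 gives $k_1\ge k$. Applied at the other end, together with (4), it gives $-k_d\ge-k$. By Lemma 5.3,
$$k\le k_1\le k_2\le\dots\le k_d\le k .$$
So $k=k_1$ is an integer, a contradiction. ∎

**Corollary 5.4.** *For $n=6,8,10$, the general degeneration defined by the short top $\Diamond_n$ has no Kulikov model with Kähler components, after any base change.*

Thus the smoothness assumption in [D+] cannot be dropped for five-dimensional short tops, even if one allows base change and non-toric modifications with Kähler components.

**Remark 5.5.** The proof uses the Kähler hypothesis only for the two end components. We do not treat models whose end components are non-Kähler. We expect that an analytic flop can remove the quotient point of (1) at that cost, but we have not proved this. In types III and IV, our results concern only projective models.

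The models in Proposition 4.1 are semistable when viewed as orbifolds. This suggests the form that a three-dimensional Kulikov theorem should take.

**Question 5.6.** Can every degeneration of Calabi–Yau threefolds of type II, III or IV be deformed, keeping its monodromy, to one which has a semistable orbifold model with trivial canonical bundle after a base change?
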